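# A tilting proof of the Lekili–Perutz classification of $A_\infty$-structures for the punctured torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekili and Perutz proved that $A_\infty$-structures on the Floer algebra of two plumbed circles are classified by two Hochschild classes $(m^6,m^8)$, and that $m^6\neq0$ for the Fukaya category of the punctured torus. We give a direct proof. Every such structure has two explicit twisted complexes whose morphisms have cohomology only in degree 0. The structure is therefore determined by an ordinary ring, which turns out to be the coordinate ring of a Weierstrass cubic.

## 1. Introduction

For a commutative ring $R$, let $A_R$ be the graded $R$-linear category with objects $a,b$ and
$$\operatorname{End}(a)=R1\oplus Re,\quad \operatorname{End}(b)=R1\oplus Rf,\quad \operatorname{Hom}(a,b)=Ru,\quad \operatorname{Hom}(b,a)=Rv .$$
Here $|v|=0$, $|u|=|e|=|f|=1$, $vu=e$ and $uv=f$. All other products of these four elements vanish.

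A *structure* is an $A_\infty$-structure $\mu$ on $A_R$ with $\mu^1=0$ and $\mu^2(x,y)=(-1)^{|y|}xy$. A *gauge equivalence* is an $A_\infty$-isomorphism whose linear term is the identity. A unit $h$ acts on structures by $(h\cdot\mu)^d=h^{d-2}\mu^d$.

**Theorem 1** (Lekili–Perutz [LP1, Theorems 5 and 8]). *Let $k$ be a field with $\operatorname{char}k\neq2,3$, and let $A=A_k$.*

1. *Every structure is gauge equivalent to one with $\mu^3=\mu^4=\mu^5=0$.*
2. *In that form $\mu^6$ and $\mu^8$ are Hochschild cocycles. Their classes $m^6\in HH^2(A,A)^{-4}$ and $m^8\in HH^2(A,A)^{-6}$ are invariants of the gauge class, and they determine it.*
3. *These two spaces are one-dimensional, every pair $(m^6,m^8)$ occurs, and $h\in k^\times$ acts by $(h^4,h^6)$.*
4. *The structure defined by two exact circles meeting transversely once in the punctured torus has $m^6\ne0$. In particular, it is not formal.*

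### Previous proofs

The proof in [LP1] computes $HH^*(A,A)$ from Sköldberg's bimodule resolution and applies obstruction theory. It obtains invariance from a spectral sequence and from sheaves on cubic curves, and proves (4) with computer assistance. Fisette [F] computed the relevant groups from the bar complex and used vanishing in $HH^1$ for invariance.

In [LP2], Lekili and Perutz computed $HH^*(A,A)$ on the cuspidal cubic. They classified structures by Weierstrass curves over all fields and over normal noetherian domains of characteristic zero. Using further Floer theory, they identified the structure in (4) with a nodal cubic. See [LPo, P1] for extensions to more marked points and higher genus.

The work closest to ours is Polishchuk's [P2], on pairs of spherical objects with $\dim\operatorname{Hom}\ge2$. Inspired by van Roosmalen, he extracts a filtered ring from a sequence of iterated spherical twists. He then uses a Hochschild cohomology computation to show that the ring determines the structure.

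### What is new

Our contribution is the proof. It needs no resolution of $A$, no prior computation of Hochschild cohomology, no spectral sequence, no sheaf theory and no computer.

Put $O=R[[t]]$ and $K=R((t))$. Call an $R$-subalgebra $\Lambda\subset K$ a *genus one ring* if
$$\Lambda\cap t^{-1}O=R,\qquad \Lambda+t^{-1}O=K. \tag{$*$}$$
Two such rings are *equivalent* if they differ by a substitution $t\mapsto\theta\in t+t^2O$.

**Theorem 2.** *Over any commutative ring $R$, the construction $\mu\mapsto\Lambda(\mu)$ of §3 is a bijection from gauge classes of structures to equivalence classes of genus one rings.*

We prove this in §§3–4. Parts (1)–(3) of Theorem 1, including the values of $HH^2$, follow in §5. Part (4) is a residue calculation in §6. The surgery triangle of [LP1] is independent of Theorem 1 and is not treated here.

The idea is to trade $a,b$ for two infinite twisted complexes $J,I$ between which there are no higher products. If $b$ were the structure sheaf of a curve and $a$ a point on it, $J$ would be the sheaf of functions with poles at that point, and $I$ would be $J/b$.

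The object $J$ is the colimit of the sequence of twists used in [P2]. The pair $J\oplus I$ imitates the tilting module $\mathbb Q\oplus\mathbb Q/\mathbb Z$ (see [AS]). Encoding a curve by a ring of Laurent series is the Krichever correspondence (see [P3]).

## 2. Conventions and standard tools

We follow [S, Chapter I]. A dg category is an $A_\infty$-category with $\mu^1x=(-1)^{|x|}dx$ and $\mu^2(x,y)=(-1)^{|y|}xy$. Categories and functors are strictly unital, and Hochschild cochains are normalized with respect to both identities. As usual, this affects neither the gauge classes nor Hochschild cohomology ([S, §2a], [LH, Chapter 3]).

**Minimal models.** A *marking* of an $A_\infty$-category $\mathcal C$ is an isomorphism $H(\mathcal C)\cong A_R$. It is determined by the classes $u$ and $e$, since $vu=e$ then determines $v$.

Kadeishvili's theorem [K] gives a structure $\mu$ and a quasi-isomorphism $F:(A_R,\mu)\to\mathcal C$ inducing the marking. The gauge class of $\mu$ is unchanged by quasi-isomorphisms that preserve the marking. In particular, we may replace $a,b$ by isomorphic objects of a larger category. The theorem holds over $R$ because $A_R$ is free; see [Pe], and [L] for strict units.

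**Twisted complexes.** We allow countable direct sums of shifted objects, with a differential $\delta$ mapping each summand into earlier ones. Morphisms are column-finite matrices. The operations are the usual sums
$$\sum\mu(\delta,\dots,\delta,x_d,\delta,\dots,\delta,x_1,\delta,\dots,\delta)$$
of [S, §3l], which are finite on each column. We write $[M,N]=H^*\hom(M,N)$.

Each twisted complex is an increasing union of finite ones. For finite $M$, the functor $\hom(M,-)$ commutes with this union. The functor $\hom(-,N)$ turns it into an inverse limit along surjections. Both kinds of limit preserve quasi-isomorphisms. Hence a quasi-isomorphism of categories induces quasi-isomorphisms on the morphism complexes of twisted complexes.

## 3. The ring of a structure

Let $\mu$ be a structure. Take copies $a_1,a_2,\dots$ of $a$ and define
$$J=\big(b\xleftarrow{u}a_1\xleftarrow{e}a_2\xleftarrow{e}\cdots\big),\qquad I=\big(a_1\xleftarrow{e}a_2\xleftarrow{e}\cdots\big).$$
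The Maurer–Cartan equation holds because there are no morphisms of degree 2.

Equivalently, let $V=K/O$, let $\operatorname{res}:V\to R$ be the coefficient of $t^{-1}$, and put $a_i=t^{-i}\otimes a$. Then $I=V\otimes a$ has differential $t\otimes e$, and $J=b\oplus(V\otimes a)$ has differential
$$\delta=t\otimes e+\operatorname{res}\otimes u .$$
The ring $O$ acts on $V$, and hence on $I$ by closed endomorphisms. There are termwise split exact sequences
$$0\to a\to I\xrightarrow{t}I\to0,\qquad 0\to b\to J\xrightarrow{\pi}I\to0. \tag{3.1}$$

**Lemma 3.** *The morphism complexes among $I$ and $J$ have cohomology only in degree 0, and*
$$[I,I]=O,\qquad [I,J]=0,\qquad [J,I]=K\pi,\qquad [J,J]\cong\Lambda,$$
*where $\Lambda=\Lambda(\mu):=\{g\in K: g\pi\in\pi\circ[J,J]\}$ is a genus one ring. All compositions are given by multiplication in $K$.*

*Proof.* We first compute three complexes, using strict unitality.

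- The complex $\hom(a,J)$ has basis $u$ and $1_i,e_i:a\to a_i$. The differential is $1_1\mapsto u$, $1_{i+1}\mapsto e_i$. So $[a,J]=0$. Omitting $u$ gives $[a,I]=R\,1_1$.
- The complex $\hom(J,a)$ is the product of the lines spanned by $v$ and $1^i,e^i:a_i\to a$. The differential sends $1^i$ to $-e^{i+1}$, and $v$ to $-e^1$ plus multiples of $e^2,e^3,\dots$. So $[J,a]=0$.
- The complex $\hom(b,I)=V\otimes v$ lies in degree 0, with basis $v_i:b\to a_i$. The complex $\hom(b,J)$ has the additional basis elements $1_b,f$, and its differential sends $v_1$ to $f$. So $[b,J]$ lies in degree 0, and

$$[b,J]\to[b,I]=V\ \text{ has kernel }R1_b\text{ and image complementary to }Rt^{-1}. \tag{3.2}$$

Let $I_n\subset I$ consist of $a_1,\dots,a_n$. By the first computation and induction on $n$, the complex $\hom(I_n,J)$ is acyclic and $O/t^n\to\hom(I_n,I)$ is a quasi-isomorphism. For the inductive step, $t^{n-1}$ kills $I_{n-1}$ and induces the generator of $[a_n,I]$. Passing to the limit gives $[I,J]=0$ and $[I,I]=O$.

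The second sequence in (3.1) now gives $[J,J]=[b,J]$ and an exact sequence of $O$-modules
$$0\to O\pi\to[J,I]\to V\to0 .$$
Since $[J,a]=0$, the first sequence in (3.1) shows that $t$ acts invertibly on $[J,I]$. Inverting $t$ kills $V$, so $[J,I]$ is free over $K$ with generator $\pi$.

Define $\rho:[J,J]\to K$ by $\pi\lambda=\rho(\lambda)\pi$. Precomposition is $K$-linear, so $\rho$ is an algebra homomorphism. Its image is $\Lambda$.

Restriction to $b$ identifies $K\pi/O\pi$ with $V$ as an $O$-module, and so matches the two kernels $Rt^{-1}$ of $t$. Under this identification, $\rho\bmod O$ is the map (3.2). Hence $\rho^{-1}(t^{-1}O)=R\cdot1$ and $\Lambda+t^{-1}O=K$. Thus $\rho$ is injective and $(*)$ holds. ∎

**Lemma 4.** *Gauge equivalent structures have equivalent rings. Moreover, $\Lambda(h\cdot\mu)=\{g(ht):g\in\Lambda(\mu)\}$.*

*Proof.* Let $G:\mu\to\mu'$ be an $A_\infty$-isomorphism whose linear term is the identity in degree 0 and a unit $c$ in degree 1. On twisted complexes, $G$ fixes $\pi$ and the action of $O$, and sends $\delta$ to
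$$\sum_dG^d(\delta,\dots,\delta)=\theta\otimes e+(\operatorname{res}\circ\gamma)\otimes u,$$
where $\theta\in ct+t^2O$ and $\gamma\in c+tO$. Define
$$\Phi:V\to V,\qquad \Phi(\xi)=\sum_{i\ge1}\operatorname{res}(\gamma\theta^{i-1}\xi)\,t^{-i}.$$
This map is triangular with diagonal entries $c^i$, so it is invertible. It satisfies $\Phi\theta=t\Phi$ and $\operatorname{res}\circ\Phi=\operatorname{res}\circ\gamma$.

Thus $\Phi$ identifies $G(J)\to G(I)$ with the map $\pi:J\to I$ for $\mu'$, and turns $g(\theta)$ into $g(t)$. Hence $\Lambda(\mu)=\{g(\theta):g\in\Lambda(\mu')\}$.

For a gauge equivalence, $c=1$. For $\mu'=h\cdot\mu$, take $G$ linear with $c=h^{-1}$, so that $\theta=t/h$. ∎

**Computing in a dg model.** Let $\mathcal C$ be a marked dg category with no morphisms of degree 2, and choose cocycles $u,e$. Then $I,J$ are defined in $\mathcal C$ by the same formulas.

In Kadeishvili's construction, each higher term $F^d(e,\dots,e)$ or $F^d(u,e,\dots,e)$ is chosen as a primitive of an element of degree 2. We may therefore choose these terms to be zero. Then $F$ preserves $I,J,\pi$ and the action of $O$. So the ring of the minimal model can be computed in $\mathcal C$ itself, by the formula in Lemma 3.

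## 4. Proof of Theorem 2

### The inverse construction

Given a genus one ring $\Lambda$, let $T_\Lambda$ be the ordinary linear category with objects $X,Y$ and
$$\operatorname{End}X=\Lambda,\quad\operatorname{End}Y=O,\quad\operatorname{Hom}(X,Y)=K,\quad\operatorname{Hom}(Y,X)=0 .$$
Let $B_\Lambda$ be the dg category of the two complexes
$$a=(Y\xrightarrow{t}Y),\qquad b=(X\xrightarrow{1}Y),$$
placed in degrees 0 and 1. It has no morphisms of degree 2.

Let $u:a\to b$ and $e:a\to a$ be the degree 1 maps with component $-1:Y\to Y$. Let $v=(t^{-1},1):b\to a$. Then $vu=e$, and $f:=uv$ is the map $-t^{-1}:X\to Y$. These elements mark $B_\Lambda$:

- $\hom(a,b)$ is $O\xrightarrow{\pm t}O$, with cohomology $Ru$.
- $\hom(a,a)$ computes $\operatorname{Ext}_O(R,R)=R1\oplus Re$.
- $\hom(b,a)$ has the acyclic subcomplex $K\xrightarrow{t}K$. The quotient $O\xrightarrow{t}O$ has cohomology $Rv$.
- $\hom(b,b)$ is the difference map $\Lambda\oplus O\to K$. By $(*)$, its cohomology is $R1\oplus Rf$.

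A substitution $t\mapsto\theta\in t+t^2O$ identifies the categories $T_\Lambda$ of equivalent rings, and replaces $a$ by $Y\xrightarrow{\theta}Y$. The isomorphism $(1,\theta/t)$ from $a$ to this complex preserves the classes $u$ and $e$, because $\theta/t\equiv1\bmod t$. So equivalent rings give gauge equivalent minimal models.

### Injectivity

It suffices to show that $\mu$ is a minimal model of $B_{\Lambda(\mu)}$.

The morphism complexes among $J,I$ lie in degrees 0 and 1. On their degree 0 cocycles, every operation of arity $d\geq3$ vanishes, since its output has negative degree. By Lemma 3, these cocycles form the category $T_{\Lambda(\mu)}$, with $X=J$ and $Y=I$, and their inclusion is a quasi-isomorphism.

Hence $B_{\Lambda(\mu)}$ is quasi-isomorphic to the category of the two twisted complexes $(I\xrightarrow{t}I)$ and $(J\xrightarrow{\pi}I)$. By (3.1), these are isomorphic to the original objects $a$ and $b$.

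The markings agree as well. Write $u_B,e_B$ for the elements of $B_{\Lambda(\mu)}$. The identity maps from $a$ onto $a_1\subset J$ and onto $a_2\subset I$, in the degree 0 terms of the two complexes, have coboundaries $u-u_B$ and $e-e_B$.

### Surjectivity

We show that the ring $\Lambda'$ of $B_\Lambda$ equals $\Lambda$. Computed in $B_\Lambda$, the object $J$ is the two-term complex
$$X\oplus Y\oplus Y\oplus\cdots\longrightarrow Y\oplus Y\oplus\cdots,$$
with differential
$$(\eta_0,\eta_1,\eta_2,\dots)\longmapsto(\eta_0-\eta_1,\ t\eta_1-\eta_2,\ t\eta_2-\eta_3,\ \dots).$$

Let all matrices act on sequences in $K$ that tend to zero $t$-adically. This makes sense because the matrices are column-finite, with entries in $O$ outside the column of $X$. The kernel of the differential is then $K\omega$, where $\omega=(1,1,t,t^2,\dots)$. Null-homotopic maps out of $J$ kill $\omega$.

The endomorphism $t$ of $I$ shifts sequences to the left, so it multiplies $\pi\omega=(1,t,t^2,\dots)$ by the scalar $t$. Likewise, each element of $O=[I,I]$ acts on $\pi\omega$ as the corresponding scalar.

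Now let $g\in\Lambda'$, so that $\pi\lambda=g\pi$ in cohomology for some chain map $\lambda:J\to J$. Since $\operatorname{Hom}(Y,X)=0$, the zeroth entry of $\lambda\omega$ is the $X\to X$ component $\lambda_0\in\Lambda$ of $\lambda$. Therefore $\lambda\omega=\lambda_0\omega$.

Choose $n$ with $t^ng\in O$ and apply $t^n\pi\lambda=(t^ng)\pi$ to $\omega$. This gives $g=\lambda_0\in\Lambda$. So $\Lambda'\subset\Lambda$. Both rings satisfy $(*)$, so they are equal. ∎

## 5. Proof of Theorem 1(1)–(3)

The next lemma is the classical derivation of the Weierstrass form.

**Lemma 5.** *Suppose $1/6\in R$. A genus one ring contains unique elements $x=t^{-2}+\cdots$ and $y=t^{-3}+\cdots$ satisfying an equation*
$$y^2=x^3+px+q,\qquad p,q\in R .$$
*The pair $(p,q)$ gives a bijection from equivalence classes of genus one rings to $R^2$.*

*Proof.* By $(*)$, elements $x,y$ with these leading terms exist. The monomials $x^i,x^iy$ have leading terms $1,t^{-2},t^{-3},\dots$, each occurring once. By $(*)$ again, they form a basis of $\Lambda$. So $y^2-x^3$ is a combination of $1,x,y,x^2,xy$.

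The freedom of choice is $x\mapsto x+r$, $y\mapsto y+r'x+r''$. Completing the square and the cube fixes $r,r',r''$ uniquely. By this uniqueness, equivalent rings have the same $(p,q)$.

After a substitution we may assume $x/y=t$. Then $x=t^{-2}\sigma$ and $y=t^{-3}\sigma$ with $\sigma\in1+tO$, and the cubic equation reads
$$\sigma=1-pt^4\sigma^{-1}-qt^6\sigma^{-2}.$$
Comparing coefficients shows that this has exactly one solution in $1+tO$ for each $(p,q)$. So $(p,q)$ determines $\Lambda=R[x,y]$ up to equivalence. Conversely, for any $(p,q)$ the resulting ring $R[x,y]$ is spanned by the $x^i,x^iy$, and so satisfies $(*)$. ∎

Thus, over every commutative $k$-algebra, $(p,q)$ is a complete gauge invariant and takes every value. It commutes with base change, since base change carries closed endomorphisms of $J$ to closed endomorphisms, and hence $x,y$ to $x,y$. By Lemma 4, the structure $h\cdot\mu$ has generators $h^2x(ht)$ and $h^3y(ht)$. Its invariants are therefore $(h^4p,h^6q)$.

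**The invariants are polynomials.** Let $U$ be the commutative $k$-algebra generated by the structure constants of all $\mu^d$, $d\ge3$, modulo the $A_\infty$-relations. Grade it by giving the constants of $\mu^d$ weight $d-2$.

The universal structure over $U$ has invariants $p,q\in U$. The scaling rule over $U[h^{\pm1}]$ shows that they are homogeneous of weights 4 and 6. Represent them by homogeneous polynomials. The linear terms of these polynomials are linear forms $P(\mu^6)$ and $Q(\mu^8)$. The nonlinear terms vanish, and so
$$(p,q)=\big(P(\mu^6),Q(\mu^8)\big), \tag{5.1}$$
in each of the following cases:

- $\mu^3=\mu^4=\mu^5=0$. A product of two of the remaining constants has weight at least 8.
- The ground ring is $k[\varepsilon]/\varepsilon^2$, and $\varepsilon$ divides every $\mu^d$ with $d\ge3$.

**Hochschild cohomology.** A cochain $c$ of arity $d\geq3$ and degree $2-d$ is a cocycle exactly when $\mu^2+\varepsilon c$ is a structure over $k[\varepsilon]/\varepsilon^2$. It is a coboundary exactly when that structure is gauge equivalent to $\mu^2$. Indeed, composing a gauge equivalence with the inverse of its reduction modulo $\varepsilon$ puts it in the form $\mathrm{id}+\varepsilon\nu$. The functor equation then says that $c$ is the coboundary of $\pm\nu$.

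Since $(p,q)$ is a complete invariant, (5.1) has two consequences. First, $HH^2(A,A)^{2-d}=0$ for all $d\geq3$ other than 6 and 8. Second, $P$ and $Q$ descend to injective linear maps
$$P:HH^2(A,A)^{-4}\to k,\qquad Q:HH^2(A,A)^{-6}\to k .$$

**Conclusion.** The first nonzero $\mu^d$ with $d\ge3$ is a cocycle. If $d\le5$, it is the coboundary of some $\nu$. The gauge transformation with components $\mathrm{id}$ and $\pm\nu$ removes it without changing lower terms. At most three such steps prove (1).

Now suppose $\mu^3=\mu^4=\mu^5=0$. In the $A_\infty$-relations with 7 and 9 inputs, every term not involving $\mu^2$ involves one of these three operations. So $\mu^6$ and $\mu^8$ are cocycles, and (5.1) gives
$$(p,q)=\big(P(m^6),Q(m^8)\big).$$
Since $P$ and $Q$ are injective, $(m^6,m^8)$ is a complete gauge invariant. This proves (2).

Since $(p,q)$ takes every value, $P$ and $Q$ are isomorphisms and $(m^6,m^8)$ takes every value. The scaling weights are 4 and 6 by the definition of $h\cdot\mu$. This proves (3). ∎

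## 6. Proof of Theorem 1(4)

As in [LP1], the only symplectic input is Abouzaid's plumbing theorem [Ab, §§1, 2.1]. For two exact circles meeting transversely once, it identifies their Fukaya subcategory, up to quasi-isomorphism, with the following dg category.

Triangulate both circles and identify an edge $\Delta$ of one with an edge of the other. The endomorphisms of each circle are its simplicial cochains. The other morphism complexes are $\hom(b,a)=C^*(\Delta)$ and $\hom(a,b)=C^*(\Delta,\partial\Delta)$. Composition is given by cup product, restriction and extension by zero. The spin structures are immaterial, since twisting by a $\pm1$ local system on the punctured torus changes them arbitrarily.

Let $v_0,v_1\in C^0(\Delta)$ be the vertex cochains. Write $e,f,u,w$ for the cochain dual to $\Delta$ in $\hom(a,a)$, $\hom(b,b)$, $\hom(a,b)$, $\hom(b,a)$ respectively. Together with the identities, these span a quasi-isomorphic subcategory, in which
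$$dv_1=w=-dv_0,\qquad v_0u=e,\qquad uv_1=f,\qquad ev_1=v_0f=w .$$
All other products of these six elements vanish. The subcategory is marked by $u$ and $v=v_0+v_1$, and has no morphisms of degree 2. We compute its ring.

A degree 0 morphism $J\to I$ has the form
$$\phi=M\otimes1+\xi_0\otimes v_0+\xi_1\otimes v_1,\qquad M\in\operatorname{End}_kV,\quad \xi_0,\xi_1\in V.$$
Its coboundary is
$$d\phi+\delta\phi-\phi\delta=\big((1+t)\xi_1-\xi_0\big)\otimes w+\big(tM-Mt-\xi_0\operatorname{res}\big)\otimes e .$$
So each $g\in K$ gives a cocycle $\phi_g$, defined by
$$M(t^{-i})=gt^{-i},\qquad \xi_0=g,\qquad\xi_1=\frac g{1+t}\pmod O .$$
The map $g\mapsto\phi_g$ is $O$-linear and $\phi_1=\pi$, so $\phi_g$ represents $g\pi$. It is the only representative, since there are no morphisms of degree $-1$.

The lifts of $\phi_g$ to $J$ are the maps $\phi_g+c1_b$ with $c\in k$. Such a lift has coboundary
$$(\operatorname{res}\circ M-c\operatorname{res})\otimes u+\operatorname{res}(\xi_1)f .$$
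The first term vanishes for some $c$ exactly when $g$ is a polynomial in $s=t^{-1}$. In that case $\operatorname{res}\frac g{1+t}=g|_{s=0}-g|_{s=-1}$. Hence
$$\Lambda=\{g\in k[s]:\ g|_{s=0}=g|_{s=-1}\},$$
the ring of a nodal cubic.

The elements $x=s^2+s+\frac1{12}$ and $y=(s^2+s)(s+\frac12)$ of $\Lambda$ satisfy
$$y^2=\Big(x-\frac1{12}\Big)^2\Big(x+\frac16\Big)=x^3-\frac{x}{48}+\frac1{864}.$$
Therefore $P(m^6)=-1/48$ and $Q(m^8)=1/864$. Both classes are nonzero. ∎
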